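# Rogue waves of infinite order and finite lifetime of the Hirota and the Maxwell-Bloch equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we find the infinite-order limit of the fundamental rogue waves of the Hirota and the Maxwell-Bloch (H-MB) system. The order $n$ grows and the background $d$ decreases so that the height $(2n+1)d=2B$ stays fixed. The limit keeps all dispersive and atomic terms of the system. Away from the atomic resonance, the limiting pulse has energy $4B$ at every distance $z$. If the detuning tends to zero, at any rate, the energy is instead $4\max(B-|z|,0)$. The pulse then arises from an exactly vanishing field at $z=-B$, reaches the height $2B$ at $z=0$, and is identically zero again for $z\ge B$. We prove locally uniform convergence with explicit rates, determine the polarization and the population inversion during the lifetime of the pulse, and give the mean inversion outside it in closed form. High-order positons have the same limit.

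## 1. Introduction

Rogue waves are among the most studied exact solutions of integrable systems, with applications in hydrodynamics, plasmas and optics. They rise from a plane wave, reach a large amplitude and return to the plane wave. For rational rogue waves this return is algebraic, so it is never complete at a finite distance.

In an erbium doped fibre, the field also interacts with two-level atoms, as in self-induced transparency [1]. Femtosecond pulses are then described by the integrable H-MB system [2]

$$
\begin{aligned}
E_z&=i\alpha\left(\tfrac12E_{tt}+|E|^2E\right)+\beta\left(E_{ttt}+6|E|^2E_t\right)+2p,\\
p_t&=2i\omega p+2E\eta,\\
\eta_t&=-(Ep^*+E^*p).
\end{aligned}\tag{1.1}
$$

Here $E$ is the field envelope, $p$ the polarization, $\eta$ the population inversion, and $\alpha,\beta,\omega$ are real. Li, He and Porsezian [3] constructed the $n$-fold Darboux transformation of (1.1) and its first-order bright and dark rogue waves. They left the role of higher-order rogue waves and positons open. Higher-order rogue waves of erbium doped fibre models were obtained by Darboux methods in [4,5], the latter using the generalized transformation of [6].

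For the nonlinear Schrödinger (NLS) equation, the theory now reaches infinite order. Bilman, Ling and Miller [7] proved that rescaled fundamental rogue waves converge to a Painlevé-III type solution, found independently by Suleimanov [8]. The same family describes high-order solitons [9] and Darboux iterations of arbitrary seeds [10]. It extends to the NLS hierarchy [11], and its energy is finite and conserved [12]. Li and Miller [13] identified its initial profiles with self-similar solutions of the Maxwell-Bloch equations, which go back to [14,15], and derived these as boundary layers of a Cauchy problem.

These works do not describe a large-order rogue wave coupled to atoms. The Lax pair of (1.1) has a pole at the atomic frequency, and at resonance the Darboux eigenvalues accumulate at this pole. The seed then oscillates arbitrarily fast in $z$, and one cannot simply pass to the limit in the Riemann-Hilbert problem. The main task of this paper is to find the limit in this situation. It turns out to be a finite-energy solution of (1.1) whose field has compact support in $z$. To our knowledge, this is the first rogue wave limit with a strictly finite lifetime.

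The paper is organized as follows. Section 2 gives the Lax pair and the seed, and section 3 the rogue waves of order $n$. Section 4 introduces the infinite-order profiles and treats the nonresonant case. The main theorem is stated in section 5. Section 6 analyzes the Maxwell-Bloch flow, and section 7 completes the proof. Positons are treated in section 8, and section 9 contains conclusions. Two estimates are proved in the appendices.

## 2. Lax representation of the H-MB system

System (1.1) is the compatibility condition of $\Phi_t=U\Phi$, $\Phi_z=V\Phi$, where

$$
U=-i\lambda\sigma_3+U_0,\qquad V=\sum_{j=0}^3\lambda^jV_j+\frac{i\rho}{\lambda+\omega},
$$

$$
U_0=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix},\qquad \rho=\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix},
$$

$$
\begin{aligned}
V_3&=4i\beta\sigma_3,\qquad V_2=-i\alpha\sigma_3-4\beta U_0,\qquad V_1=\alpha U_0-2i\beta\sigma_3(|E|^2+U_{0t}),\\
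V_0&=\tfrac{i\alpha}2\sigma_3(|E|^2+U_{0t})+\beta\left(U_{0tt}+2|E|^2U_0+[U_0,U_{0t}]\right).
\end{aligned}
$$

We identify traceless Hermitian matrices with vectors of $\mathbb R^3$ through the Pauli matrices, $\sigma_j=e_j$. Then $[X,Y]=2iX\times Y$, and the length $|X|$ is the operator norm. Put $\Omega(\lambda)=\alpha\lambda^2-4\beta\lambda^3$.

Two normalizations cost no generality. First, if $(E,p,\eta)$ solves (1.1) with parameters $(\alpha-12\beta\lambda_0,\beta,\omega+\lambda_0)$, then replacing $t$ by $t+\Omega'(\lambda_0)z$ and multiplying $E,p$ by $e^{-2i(\lambda_0t+\Omega(\lambda_0)z)}$ gives a solution with parameters $(\alpha,\beta,\omega)$. So we take the carrier frequency to be zero, and $\omega$ is the detuning. Second, $\rho$ can be multiplied by any nonzero real constant if $z,\alpha,\beta$ are rescaled. So we take $|\rho|=1$.

With

$$
r=\sqrt{\omega^2+d^2},\qquad c=\omega/r,\qquad k=\alpha d^2+2/r,
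$$

the plane wave seed is

$$
E_0=de^{ikz},\qquad p_0=\frac{id}{r}e^{ikz},\qquad \eta_0=c. \tag{2.1}
$$

Its fundamental matrix is

$$
\Phi_0=e^{ikz\sigma_3/2}\,e^{(t+\gamma z)L},\qquad L=-i\lambda\sigma_3+id\sigma_2,\qquad \gamma=\alpha\lambda-4\beta\lambda^2+2\beta d^2+\frac1{r(\lambda+\omega)}. \tag{2.2}
$$

It is analytic for $\lambda\ne-\omega$, has determinant one, and satisfies

$$
\Phi_0(\lambda^*)^\dagger\Phi_0(\lambda)=I. \tag{2.3}
$$

## 3. The $n$-fold Darboux transformation and rogue waves of order $n$

We use the one-fold transformation of [3]. Let $\varphi$ be a nonzero eigenfunction at $\lambda=id$, and let $S=id\,(2\varphi\varphi^\dagger/|\varphi|^2-I)$. Then $\lambda-S$ maps the Lax pair of $(E,\rho)$ to that of

$$
E'=E-2iS_{12},\qquad \rho'=(S+\omega)\rho(S+\omega)^{-1}. \tag{3.1}
$$

Following Bilman and Miller [16], we iterate at the same eigenvalue by renormalizing after each step. Let $\xi=(1,1)^T$. Build $S_{j+1}$ from $\varphi=\Phi_j(id)\xi$, and put

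$$
\Phi_{j+1}=(\lambda-S_{j+1})\,\Phi_j\,(\lambda-id\sigma_1)^{-1}.
$$

The residue at $id$ vanishes because $(id-S_{j+1})\varphi=0$. The residue at $-id$ vanishes by (2.3). Thus every $\Phi_j$ is analytic for $\lambda\neq-\omega$, has determinant one, satisfies (2.3), and equals $I$ at $t=z=0$. In particular $\varphi$ never vanishes.

After $n$ steps we obtain the smooth fundamental rogue wave $(E_n,p_n,\eta_n)$, with Bloch matrix $\rho_n$. By induction, the Taylor coefficients of $e^{-ikz\sigma_3/2}\Phi_n$ at $\pm id$ are rational in $(t,z)$. For $n=1$ and $\tau=t+\gamma(id)z$,

$$
E_1=de^{ikz}\left(-1+\frac{4+8id\,\mathrm{Im}\,\tau}{1+4d^2|\tau|^2}\right),
$$

which is the rogue wave of [3] in the present normalization. Put

$$
N=n+\tfrac12,\qquad B=Nd.
$$

Since $|(S_j)_{12}|\le d$, and $S_j=id\sigma_1$ at the origin, we recover the familiar height law $|E_n|\le E_n(0,0)=2B$.

Let $R=\sqrt{\lambda^2+d^2}\sim\lambda$, and define

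$$
G_n=R^{-n}(\lambda-S_n)\cdots(\lambda-S_1),\qquad D=\frac{\lambda-id\sigma_1}{R}=\left(\frac{\lambda-id}{\lambda+id}\right)^{\sigma_1/2}.
$$

The basic object below is the eigenfunction

$$
\Psi_n=G_n\Phi_0D^{1/2}=\Phi_nD^{N}. \tag{3.2}
$$

The idea of counting the plane wave as half a Darboux step is taken from [17].

Since $L=-iRD^{1/2}\sigma_3D^{-1/2}$, we have

$$
\Psi_n=\widehat G_ne^{-i\vartheta\sigma_3},\qquad \vartheta=\lambda t+\Omega(\lambda)z, \tag{3.3}
$$

where

$$
\widehat G_n=G_n\,e^{ikz\sigma_3/2}D^{1/2}e^{-ikz\sigma_3/2}\,e^{i\delta\sigma_3},\qquad \delta=\tfrac12kz+\vartheta-R(t+\gamma z). \tag{3.4}
$$

Expanding $R$ gives $\delta=O(1/\lambda)$. Hence $\widehat G_n$ is analytic for $|\lambda|>r$, it equals $I$ at infinity, and

$$
E_n=2i\lim_{\lambda\to\infty}\lambda(\widehat G_n)_{12}.
$$

We next separate the atomic flow from the other flows. A superscript $M$ marks a quantity computed with $t=\alpha=\beta=0$ and the same $n,d,\omega,z$.

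**Lemma 3.1.** *There is an entire matrix function $H_n(\lambda)$ such that*

$$
\widehat G_ne^{-i\vartheta\sigma_3}=H_n\Psi_n^M,\qquad \rho_n=H_n(-\omega)\rho_n^MH_n(-\omega)^{-1}. \tag{3.5}
$$

*Proof.* Put $H_n=\Phi_n(\Phi_n^M)^{-1}$, which is analytic for $\lambda\ne-\omega$. It also equals $G_n\Phi_0(\Phi_0^M)^{-1}(G_n^M)^{-1}$, and

$$
\Phi_0(\Phi_0^M)^{-1}=e^{ikz\sigma_3/2}\,e^{[t+(\alpha\lambda-4\beta\lambda^2+2\beta d^2)z]L}\,e^{-iz\sigma_3/r}
$$

is entire. So $-\omega$ is a removable singularity. The matrix $L(-\omega)$ commutes with $\rho_0(z=0)=(\omega\sigma_3+d\sigma_2)/r$. Hence the last displayed matrix, at $\lambda=-\omega$, conjugates $\rho_0^M$ into $\rho_0$. The second formula now follows from (3.1). ∎

## 4. Rogue waves of infinite order

We first recall a standard factorization result, which rests on Zhou's vanishing lemma [18].

**Lemma 4.1.** *Let $J$ be analytic near the circle $|\lambda|=\varepsilon$, with $\det J=1$ and $J(\lambda^*)^\dagger J(\lambda)=I$. There is a unique pair $G,H$, analytic outside and inside the circle respectively, with $G(\infty)=I$ and $GJ=H$. Both factors have the same two properties as $J$, and they depend analytically on parameters. If $J$ ranges over a compact family and is changed by $O(\epsilon)$ on a fixed annulus around the circle, then $G$ and $H$ change by $O(\epsilon)$.*

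*Proof.* The problem is Fredholm of index zero. Suppose that row vectors $g,h$ satisfy $gJ=h$ with $g(\infty)=0$. Then $g(\lambda)g(\lambda^*)^\dagger=h(\lambda)h(\lambda^*)^\dagger$ on the circle. This function is therefore entire and vanishes at infinity, so it is zero. Taking $\lambda$ real gives $g=0$.

Thus the associated singular integral operator is invertible, and the inverses are uniformly bounded on compact families. This gives existence, uniqueness, analyticity and stability. The determinants equal one by Liouville's theorem, and the symmetry follows from uniqueness. ∎

Let $m\ge0$ and $\theta=\lambda t+\chi(\lambda)$, where $\chi$ is analytic on $|\lambda|\le\varepsilon$ and real for real $\lambda$. Define $G,H$ and the vector $X$ by

$$
Ge^{-i\theta\sigma_3}=He^{-im\sigma_1/\lambda},\qquad G=I-\frac{iX}{\lambda}+O(\lambda^{-2}), \tag{4.1}
$$

and put $Q[m,\theta]=2X_{12}$. For $m=2$ and $\theta=\lambda t+\lambda^2z$, this is the rogue wave of infinite order of [7]. Polynomial phases give the hierarchy of [11]. The energy formula below is proved for the NLS phase in [12]. We give a short argument valid for every $\chi$.

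**Lemma 4.2.** *We have $|Q|\le2m$, and $Q=2m$ if $\theta\equiv0$. Every $t$-derivative of $Q$ is bounded by a constant depending only on $m$ and its order, and tends to zero as $t\to\pm\infty$, as does $Q$. Moreover,*

$$
\int_{-\infty}^\infty|Q|^2\,dt=4m.
$$

*Proof.* By (4.1), $G$ is an entire function of $1/\lambda$ of exponential type at most $m$. It is unitary on the real axis. The Phragmén-Lindelöf and Bernstein inequalities [19] give

$$
\|G\|\le e^{m|\mathrm{Im}(1/\lambda)|},\qquad |X|\le m. \tag{4.2}
$$

If $\theta\equiv0$, then $G=e^{-im\sigma_1/\lambda}$ and $Q=2m$.

The $t$-logarithmic derivative of (4.1) is entire in $\lambda$. Its expansion at infinity gives

$$
G_t=-i\lambda[\sigma_3,G]+U_0G, \tag{4.3}
$$

with $E=Q$ in $U_0$. Hence $\partial_tX_3=|Q|^2/2$. Also, each $t$-derivative of $Q$ is a polynomial in the Laurent coefficients of $G$ and their conjugates. These are bounded by (4.2).

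Let $g_1,g_2$ be the columns of $G$. The function

$$
e^{i\theta}H\xi=e^{im/\lambda}\left(g_1+e^{2i\theta}g_2\right)
$$

is analytic in the disc. For $t\ge0$ it is bounded on the boundary of the upper half-disc, uniformly in $t$. It is therefore uniformly bounded in that half-disc.

Now let $t\to+\infty$ along a sequence on which $G$ converges, using (4.2) and Montel's theorem. Since $e^{2i\theta}\to0$ in the open upper half-disc, the limit of $e^{im/\lambda}g_1$ is bounded there. By (4.2), it is also bounded in the rest of the plane. So it equals the constant $(1,0)^T$.

By unitarity, $G\to e^{-im\sigma_3/\lambda}$, that is, $X\to me_3$. The same argument for $e^{-i\theta}H\xi$ gives $X\to-me_3$ as $t\to-\infty$. Thus $\int|Q|^2dt=4m$ and $Q\to0$. The derivatives tend to zero by interpolation. ∎

Away from resonance the limit now follows directly.

**Theorem 4.3.** *Fix $\alpha,\beta$, $B>0$ and $\omega\ne0$, and let $d=B/N$. Put $\theta=\vartheta-\mathrm{sgn}(\omega)z/(\lambda+\omega)$, and let $G$ solve (4.1) with $m=B$ and $\varepsilon=|\omega|/2$. Then, locally uniformly in $(t,z)$,*

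$$
E_n=Q[B,\theta]+O(n^{-1}),\qquad \rho_n=\mathrm{sgn}(\omega)\,G(-\omega)\sigma_3G(-\omega)^{-1}+O(n^{-1}).
$$

*The limiting field has energy $4B$ for every $z$.*

*Proof.* We have $G_n(\Phi_0D^{-n})=\Phi_n$, and $\Phi_n$ is analytic for $|\lambda|<|\omega|$. Near the circle, (2.2) gives $\Phi_0D^{-n}=e^{-i\theta\sigma_3}e^{iB\sigma_1/\lambda}+O(d)$. Apply Lemmas 4.1 and 4.2 together with (3.1). ∎

## 5. Bright and dark rogue waves of finite lifetime

We now let $\omega\to0$ together with $d$, with no relation between them. Exact resonance $\omega=0$ is allowed. Define

$$
m(z)=\max(B-|z|,0),\qquad \mathcal E=Q[m(z),\vartheta],\qquad \rho_\infty=\mathrm{sgn}(z)\,H(0)\sigma_1H(0)^{-1}. \tag{5.1}
$$

Here $H$ solves (4.1) with $m=m(z)$, $\theta=\vartheta$ and $\varepsilon=1$. The matrix $\rho_\infty$ is used for $0<|z|<B$, and its entries define $p_\infty$ and $\eta_\infty$. For $z\ge0$, we also need

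$$
z_*=\frac{Br^2}{d^2}\ge B,\qquad \ell(z)=\begin{cases}|B-z|,&z\le z_*,\\[2pt] |c|\sqrt{z^2-Bz_*},&z\ge z_*.\end{cases} \tag{5.2}
$$

The function $\ell$ is continuous because $c^2z_*=z_*-B$.

**Theorem 5.1.** *Fix $\alpha,\beta\in\mathbb R$ and $B>0$, and let $d=B/(n+\frac12)$. The following estimates hold as $r=\sqrt{\omega^2+d^2}\to0$, uniformly in the ratio $\omega/d$.*

*(a) On compact subsets of the $(t,z)$-plane,*

$$
E_n=\mathcal E+O(r^{1/3}).
$$

*Where $|z|\le B$, the error is $O(r^{1/2})$. The same holds for every $t$-derivative.*

*(b) On compact subsets of $0<|z|<B$,*

$$
(p_n,\eta_n)=(p_\infty,\eta_\infty)+O(r^{1/2}).
$$

*(c) For bounded $t$ and bounded $z\ge B$, let $I_z$ be either $[B,z]$ or $[-z,-B]$. Then*

$$
\int_{I_z}\eta_n(t,y)\,dy=\mathrm{sgn}(\omega)\,\ell(z)+O(r^{1/3}),\qquad \int_{I_z}p_n(t,y)\,dy=O(r^{1/3}).
$$

**Theorem 5.2.** *The triple $(\mathcal E,p_\infty,\eta_\infty)$ is a real-analytic solution of (1.1) with $\omega=0$ on each of the strips $-B<z<0$ and $0<z<B$. Extend it to $|z|>B$ by $p_\infty=0$ and any bounded $\eta_\infty(z)$. Then it is a distributional solution on the whole plane, with $\mathcal E$ continuous, and it has the following properties.*

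*(a) $\mathcal E\equiv0$ for $|z|\ge B$, and $|\mathcal E|\le2m(z)$ everywhere, with $\mathcal E(0,0)=2B$.*

*(b) For every $z$,*

$$
\int_{-\infty}^\infty|\mathcal E(t,z)|^2dt=4\max(B-|z|,0).
$$

*(c) $\eta_\infty(t,\cdot)\to\pm\,\mathrm{sgn}(z)$ in $L^1(-B,B)$ as $t\to\pm\infty$.*

Thus the pulse takes the atoms in $-B<z<0$ from the excited state to the ground state. It then gives all its energy to the atoms in $0<z<B$. The lifetime $2B$ does not depend on $\alpha$, $\beta$ or the background inversion $c$. The ratio $\omega/d$ survives only in the mean inversion outside the lifetime. By Theorem 5.1(c), this mean is $\mathrm{sgn}(\omega)$ for $B<|z|<z_*$, and $c|z|/\sqrt{z^2-Bz_*}$ for $|z|>z_*$.

When $\alpha=\beta=0$, each half of the limit is a translate of a self-similar solution of the kind studied in [13–15], and $\mathcal E(0,z)=2m(z)$. In this case (1.1) is invariant under $E\mapsto sE(st,z/s)$, $\rho\mapsto\rho(st,z/s)$, $\omega\mapsto s\omega$. So Theorem 5.1 also applies to a fixed background. For $d=1$, fixed $\omega$ and $z=O(n)$, it gives the triangular crest

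$$
E_n(0,z)=\max(2n+1-2|z|,\,0)+O(n^{2/3}).
$$

## 6. The Maxwell-Bloch flow of the rogue wave

By Lemma 3.1, it is enough to understand $\Psi_n^M$ and $\rho_n^M$. In this section we call them $\Psi$ and $\rho$, and a prime denotes $d/dz$. Define the vector $W(z)$ by

$$
\Psi=I-\frac{iW}{\lambda}+O(\lambda^{-2}).
$$

In (3.4) we now have $\delta=cz/\lambda+O(\lambda^{-2})$. Each Darboux factor contributes a vector of length $d$ to $W$, and $D^{1/2}$ contributes one of length $d/2$. Therefore

$$
W(0)=Be_1,\qquad |W+cze_3|\le B. \tag{6.1}
$$

### A. A closed system of ordinary differential equations

Let $A=-i\Psi_\lambda\Psi^{-1}$, and define real vectors $u,v$ by

$$
u+iv=\Phi_n^M(id)\,\sigma_1\,\Phi_n^M(id)^{-1}.
$$

The square of this matrix is $I$, so

$$
|u|^2-|v|^2=1,\qquad u\cdot v=0,\qquad u(0)=e_1,\qquad v(0)=0.
$$

The second form in (3.2) shows that $A$ is single-valued, with a simple pole of residue $N(u+iv)/(2i)$ at $id$. The first form gives

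$$
A=-i(G_n^M)_\lambda(G_n^M)^{-1}+G_n^M\,e^{iz\sigma_3/r}\left[\frac{d\sigma_1}{2R^2}-\frac{iz(\omega\lambda-d^2)L}{rR^2(\lambda+\omega)^2}\right]e^{-iz\sigma_3/r}\,(G_n^M)^{-1}. \tag{6.2}
$$

So $A$ has at most a double pole at $-\omega$, with leading coefficient $-z\rho$. It is Hermitian for real $\lambda$ and is $O(\lambda^{-2})$ at infinity. These facts determine it:

$$
A=\frac{Bu+N\lambda v}{\lambda^2+d^2}-\frac{z\rho}{(\lambda+\omega)^2}-\frac{Nv}{\lambda+\omega}. \tag{6.3}
$$

This is the singularity pattern of the Jimbo-Miwa linear system for Painlevé V [20], although we use no result on that equation.

Compatibility with $\Psi'=i\rho\Psi/(\lambda+\omega)$ reads

$$
A'=-\frac{\rho}{(\lambda+\omega)^2}-\frac{2\rho\times A}{\lambda+\omega}. \tag{6.4}
$$

The coefficients of $\lambda^{-2}$ and $\lambda^{-3}$ at infinity give

$$
W=Bu-z\rho+N\omega v,\qquad W'=-\rho, \tag{6.5}
$$

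$$
2W'\times W=Y',\qquad Y=2\omega Bu+N(\omega^2-d^2)v. \tag{6.6}
$$

Put $x=zd/r^2$ and $\kappa=\omega/d$, so that $x/N=z/z_*$ and $Nx=Bz/r^2$. The poles of (6.4) give

$$
u_x=-2\rho\times(\kappa u+v),\qquad v_x=-2\rho\times(\kappa v-u),\qquad \rho_x=\frac{2N}{x}\,v\times\rho. \tag{6.7}
$$

Hence $v\cdot\rho$ is constant, and so it is zero.

Equations (6.5)–(6.7) are invariant under $(z,\rho)\mapsto(-z,-\rho)$. This substitution only changes the sign of $c$ in (6.1). We therefore take $z\ge0$ in the rest of this section.

Introduce the scalars

$$
a=u\cdot\rho,\qquad b=|v|^2,\qquad P=\rho\cdot(u\times v).
$$

The Gram determinant of $\rho,u,v$ gives $P^2=b(1+b-a^2)$. From (6.7),

$$
a_x=\frac{2NP}{x},\qquad b_x=4P,\qquad P_x=2(1+2b-a^2)-\frac{2Nab}{x}. \tag{6.8}
$$

The detuning has dropped out of (6.8), and this is why our estimates are uniform in $\omega/d$.

By (3.1), $\rho(0)$ is obtained from $\rho_0(0)\perp e_1$ by a rotation about $e_1$. So $a(0)=0$, and also $b=O(x^2)$. The function

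$$
h=1-a+\frac{Nb}{2x}
$$

behaves like the energy of a damped pendulum:

$$
h(0+)=1,\qquad h_x=-\frac{Nb}{2x^2}\le0. \tag{6.9}
$$

Since $a\le|u|=\sqrt{1+b}\le1+b/2$, we have

$$
h\ge\left(1-\frac xN\right)\frac{Nb}{2x}. \tag{6.10}
$$

Finally, put $w=Nu-x\rho$. Squaring (6.5) gives two expressions for $|W|$:

$$
|W|^2=(B-z)^2+2Bzh=c^2(z^2-Bz_*)+r^2|w|^2. \tag{6.11}
$$

**Lemma 6.1.** *For all sufficiently large $N$, independently of $\omega$:*

*(i) $h\le32(Nx)^{-1/2}+64/N$ for all $x>0$;*

*(ii) $|w|\le2\sqrt N$ for all $x\ge N$.*

The proofs are given in Appendices I and II.

### B. The limiting curve

**Proposition 6.2.** *Fix $Z>B$. As $r\to0$, uniformly for $0\le z\le Z$,*

$$
\Psi=e^{-iW/\lambda}+O(r)\qquad(|\lambda|\ge\tfrac12), \tag{6.12}
$$

$$
W=\begin{cases}(B-z)e_1+O(r^{1/2}),&z\le B,\\[2pt] -\mathrm{sgn}(\omega)\,\ell(z)\,e_3+O(r^{1/3}),&z\ge B.\end{cases} \tag{6.13}
$$

*On compact subsets of $0<z<B$, we also have $\rho=e_1+O(r^{1/2})$.*

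*Proof.* Constants $C$ depend only on $B$ and $Z$. Note that $N\ge B/r$ is large.

*Step 1: a priori bounds.* The inequality $h\le1$ gives $Nb/(2x)\le\sqrt{1+b}$. Hence $b\le2(x/N)+4(x/N)^2$. Using $N^2r^2=Bz_*$ and $z_*\ge B$, we obtain, for all $z\ge0$,

$$
Nr|v|\le B+2z,\qquad B|u|\le2(B+z),\qquad |Y|\le6r(B+z). \tag{6.14}
$$

Then (6.3) gives $A=W/\lambda^2+O(r|\lambda|^{-3})$ for $|\lambda|\ge1/2$ and $z\le Z$. Integrating $\Psi_\lambda=iA\Psi$ along rays from infinity proves (6.12).

*Step 2: the length of $W$.* For $z\le z_*$, use the first expression in (6.11). By (6.10) and Lemma 6.1(i),

$$
0\le|W|^2-\ell^2\le64r\sqrt{Bz}+128dz.
$$

For $z\ge z_*$, use the second expression. By Lemma 6.1(ii),

$$
0\le|W|^2-\ell^2\le4r^2N=4dz_*\le4dz.
$$

Thus

$$
|W|\ge\ell\quad(z\ge0),\qquad |W|\le\ell+Cr^{1/2}\quad(0\le z\le Z). \tag{6.15}
$$

*Step 3: the direction of $W$.* Where $W\ne0$, put $e=W/|W|$. By (6.6),

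$$
e'=\frac{W\times Y'}{2|W|^3}.
$$

Integrate by parts, using $|(W/|W|^3)'|\le2/|W|^3$, (6.14) and (6.15). On any interval $[z_1,z_2]$ where $\ell>0$, this gives

$$
|e(z_2)-e(z_1)|\le3r\sum_{j=1}^2\frac{B+z_j}{\ell(z_j)^2}+6r\int_{z_1}^{z_2}\frac{B+y}{\ell(y)^3}\,dy. \tag{6.16}
$$

For $z<B$, take $[z_1,z_2]=[0,z]$. Then $|e-e_1|\le Cr/\ell^2$, so

$$
|W-\ell e_1|\le C(r^{1/2}+r/\ell).
$$

We also have $|W-\ell e_1|\le C(r^{1/2}+\ell)$ by (6.15). Use the first bound if $\ell\ge r^{1/2}$ and the second otherwise. This proves the first line of (6.13).

For $z\ge B$ with $\ell(z)<r^{1/3}$, the second line follows from (6.15). This covers the case $\omega=0$.

Suppose then that $B<z\le Z$ and $\ell(z)\ge r^{1/3}$. Since $\ell(z)\le|c|z$ for $z\ge B$, we have $|c|\ge r^{1/3}/Z$. Let $z_1=z$ and $z_2\to\infty$ in (6.16). By (6.1), $e(z_2)\to-\mathrm{sgn}(c)e_3$, and the boundary term at $z_2$ tends to zero.

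On $(B,z_*)$ we have $B+y=2B+\ell$ and $dy=d\ell$. On $(z_*,\infty)$ we have $(B+y)\,dy\le2\ell\,d\ell/c^2$. The integral in (6.16) is therefore at most $B/\ell(z)^2+3/(c^2\ell(z))$. It follows that

$$
|W+\mathrm{sgn}(c)\,\ell e_3|\le C\left(r^{1/2}+\frac r\ell+\frac r{c^2}\right)\le Cr^{1/3}.
$$

*Step 4: the Bloch vector.* On a compact subset of $(0,B)$, Lemma 6.1(i) gives $h=O(r)$, and $x/N\le z/B$ stays away from $1$. By (6.10),

$$
N^2r^2b=Bz\,\frac{Nb}{x}=O(r).
$$

Hence $N\omega v=O(r^{1/2})$, $b=O(r)$, and $|u-\rho|^2=b+2(1-a)\le b+2h=O(r)$. Now (6.5) gives $W=(B-z)\rho+O(r^{1/2})$. Comparison with (6.13) completes the proof. ∎

## 7. Convergence to the rogue wave of finite lifetime

*Proof of Theorem 5.1.* By (3.5), the pair $\widehat G_n,H_n$ solves the problem of Lemma 4.1 on the unit circle with

$$
J_n=e^{-i\vartheta\sigma_3}(\Psi_n^M)^{-1}.
$$

We apply Proposition 6.2, using the reflection $(z,\rho)\mapsto(-z,-\rho)$ when $z<0$.

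For $|z|\le B$, on the annulus $1/2\le|\lambda|\le2$,

$$
J_n=e^{-i\vartheta\sigma_3}e^{im(z)\sigma_1/\lambda}+O(r^{1/2}).
$$

So $\widehat G_n$ and $H_n$ differ from the factors in (4.1) by $O(r^{1/2})$. This proves (a) for $|z|\le B$. Since $\rho_n^M=\mathrm{sgn}(z)\sigma_1+O(r^{1/2})$ on compact subsets of $0<|z|<B$, the second formula in (3.5) proves (b).

For $|z|\ge B$, put $\mu=-\mathrm{sgn}(\omega z)\,\ell(|z|)$, which is bounded for bounded $z$. Then

$$
J_n=e^{-i\vartheta\sigma_3}e^{i\mu\sigma_3/\lambda}+O(r^{1/3}).
$$

The leading term is diagonal, and its factors are $G=e^{-i\mu\sigma_3/\lambda}$ and $H=e^{-i\vartheta\sigma_3}$. Hence $E_n=O(r^{1/3})$ and $H_n(-\omega)=I+O(r^{1/3})$. In particular,

$$
\rho_n=\rho_n^M+O(r^{1/3})=-W'+O(r^{1/3}).
$$

Integrating in $z$ and using (6.13) proves (c).

Finally, $\widehat G_n$ satisfies (4.3) with $E=E_n$. So the $t$-derivatives of $E_n$ are the same polynomials in the Laurent coefficients as those of $Q$. They therefore converge at the same rates. ∎

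*Proof of Theorem 5.2.* Analyticity on each strip follows from Lemma 4.1. Theorem 5.1(a,b) allows us to pass to the limit in (1.1) on each strip, in the sense of distributions. For $|z|>B$ the equations hold trivially.

The field $\mathcal E$ and its $t$-derivatives are continuous across $z=0,\pm B$, and no $z$-derivative of $p$ or $\eta$ occurs in (1.1). So the pieces form a distributional solution on the plane. Parts (a) and (b) are Lemma 4.2.

For (c), system (1.1) implies the balance law

$$
(|E|^2)_z+2\eta_t=F_t,
$$

where $F$ is a polynomial without constant term in $E,E_t,E_{tt}$ and their conjugates. By Lemma 4.2, $F$ is bounded and tends to zero as $t\to\pm\infty$. Integrating over $[-T,T']\times(0,B)$ and using (b), we find

$$
\int_0^B\left[\eta_\infty(T',z)-\eta_\infty(-T,z)\right]dz\to2B\qquad(T,T'\to\infty).
$$

Since $|\eta_\infty|\le1$, this forces $\eta_\infty(T',\cdot)\to1$ and $\eta_\infty(-T,\cdot)\to-1$ in $L^1(0,B)$. On $(-B,0)$ the signs are reversed. ∎

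## 8. Positon solutions of infinite order

Apply the iteration of section 3 to the trivial seed $(E,p,\eta)=(0,0,1)$, with eigenvalue $id$ and

$$
\Phi_0=\exp\left[-i\left(\vartheta-\frac{z}{\lambda+\omega}\right)\sigma_3\right].
$$

This gives a positon of order $n$.

**Theorem 8.1.** *For these positons with $d=B/n$, parts (a) and (b) of Theorem 5.1 hold with the same limit and with error $O(r^{1/2})$ throughout.*

*Proof.* Put $N=n$ and $\Psi_n=G_n\Phi_0=\Phi_nD^N$. Then (3.3) holds with $\widehat G_n=G_ne^{iz\sigma_3/(\lambda+\omega)}$. Lemma 3.1 holds because $\Phi_0(\Phi_0^M)^{-1}=e^{-i\vartheta\sigma_3}$.

The bracket in (6.2) becomes $-z\sigma_3/(\lambda+\omega)^2$, and (6.1) becomes $|W+ze_3|\le B$. Equations (6.3)–(6.10), the first expression in (6.11), and their initial conditions are unchanged. So Lemma 6.1(i), (6.12), and the part of Proposition 6.2 for $z\le B$ remain valid.

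For $B\le z\le Z$, we have $W\cdot e_3\le-(z-B)$. Therefore

$$
|W+(z-B)e_3|^2\le|W|^2-(z-B)^2=2Bzh=O(r).
$$

The proof in section 7 now applies, with $\mu=-\mathrm{sgn}(z)(|z|-B)$. ∎

## 9. Conclusion and Discussions

In this paper, we have carried the fundamental rogue waves of the H-MB system to infinite order. Two different limits occur. Away from resonance, the limiting pulse keeps its energy. At resonance, it exists only for $|z|<B$, and its energy rises and falls linearly. The resonant limit is the same for every ratio of detuning to background amplitude, and it is shared by rogue waves and positons. The proof reduces the atomic flow to the damped system (6.8) and needs no steepest descent analysis.

Some limitations should be noted. The convergence is locally uniform, so it does not describe the tails of $E_n$ at times that grow with $n$. The energy law concerns the limit; for finite $n$, the background has infinite energy. The exponent $1/3$ is not claimed to be optimal. It would be interesting to find the lifetime for an inhomogeneously broadened line, and for rogue waves whose Darboux vector $\xi$ changes from step to step.

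## Appendix I: Proof of Lemma 6.1(i)

Put $s=1-a$ and $K=Nb/(2x)$, so that $h=s+K\le1$. First let $x\le N/4$. Then $s\ge-b/2\ge-K/4$, which gives

$$
0\le K\le\tfrac43h,\qquad -\tfrac13h\le s\le h,\qquad b\le\frac{8x}{3N}h\le\tfrac23h.
$$

Hence

$$
P^2=b(b+2s-s^2)\le\frac{64x}{9N}h^2.
$$

If $h$ vanishes at some point, the claim holds from that point on by (6.9). So we may assume $h>0$.

Define $y=\sqrt{Nx}$ and $f=h-P/(8x)$. Then $|f-h|\le h/(3y)$. From (6.8) and (6.9),

$$
xf_x=-\frac h2+\frac{3s^2-2hs}{4}-\frac b2+(h-f).
$$

On $-h/3\le s\le h$ we have $3s^2-2hs\le h^2$. Therefore

$$
yf_y\le-h+\frac{h^2}2+\frac{2h}{3y}.
$$

For $y\ge10$, put $g=1/f$. Since $1-1/(3y)\le h/f\le30/29$,

$$
yg_y\ge\left(1-\frac1y\right)g-\frac12\left(\frac{30}{29}\right)^2\ge\left(1-\frac1y\right)\left(g-\frac35\right).
$$

At $y=10$ we have $g\ge30/31$. Integration gives

$$
g-\tfrac35\ge0.36\,e^{-1/10}\,\frac{y}{10},
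$$

and hence $h\le32/y$. This bound is trivial for $y\le10$, so it holds for all $x\le N/4$. For $x\ge N/4$, monotonicity gives $h\le h(N/4)\le64/N$. ∎

## Appendix II: Proof of Lemma 6.1(ii)

We first show that $|w|\le N$. If $\omega=0$, then $W=dw$, and this is (6.1). Otherwise take $\lambda=d^2/\omega$. By (6.3), $R^2A=dw$ at this point. For real $\lambda$, each factor $(\lambda-S_j)/R$ is unitary and has a derivative of norm $d/R^2$. The second term in the bracket of (6.2) vanishes at our point. Hence $R^2|A|\le nd+d/2=B$, as required.

Put $q=N\sqrt b/x$, $q_0^2=1-N^2/x^2$ and $w_2=x-Na=-w\cdot\rho$. The definition of $w$ and (6.8) give

$$
q^2=q_0^2-\frac{2w_2}x+\frac{|w|^2}{x^2},\qquad (|w|^2)_x=2w_2. \tag{A.1}
$$

Thus $|w|$ is Lipschitz with constant one, and $|q^2-q_0^2|\le3|w|/x$ for $x\ge N$.

Where $b>0$, put $w_1=NP/\sqrt b$. Then $|w|^2=w_1^2+w_2^2$, and (6.8) becomes

$$
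(xq)_x=2w_1,\qquad w_{1x}=2qw_2,\qquad w_{2x}=1-2qw_1. \tag{A.2}
$$

By section 3, $b$ is rational in $x$, since a rotation about $e_3$ does not change $|v|$. By (A.1), $q\to1$ as $x\to\infty$. So $q$ is analytic at infinity, and (A.2) gives $w_1\to1/2$ and $w_2\to0$.

Let $\zeta=(w_1-1/(2q),\,w_2)$, which tends to zero at infinity. From (A.2),

$$
(|\zeta|^2)_x=\frac{\zeta_1q_x}{q^2}=\frac{2\zeta_1^2}{xq^2}+\frac{\zeta_1(1-q^2)}{xq^3}.
$$

The first term on the right is nonnegative. So, if $q>0$ on $[x,\infty)$,

$$
|\zeta(x)|\le\int_x^\infty\frac{|1-q(y)^2|}{2y\,q(y)^3}\,dy. \tag{A.3}
$$

Now let $x\ge N+\sqrt N$, and suppose that

$$
|w|\le\sqrt N/6\quad\text{on }[x,\infty). \tag{A.4}
$$

This is true for large $x$. For $y\ge x$ we have $q_0^2\ge\sqrt N/y$. Hence

$$
q^2\ge\frac{q_0^2}2,\qquad |1-q^2|\le\frac{N^2}{y^2}+\frac{\sqrt N}{2y}.
$$

The two integrals needed in (A.3) are

$$
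\int_x^\infty\frac{N^2\,dy}{y^3q_0^3}=\frac1{q_0(x)}-1,\qquad \int_x^\infty\frac{dy}{y^2q_0^3}=\frac1{xq_0(x)}.
$$

They give $|\zeta(x)|\le3/q_0(x)$. Since $q_0(x)^2\ge1/(2\sqrt N)$,

$$
|w(x)|\le|\zeta(x)|+\frac1{2q(x)}\le\frac4{q_0(x)}\le6N^{1/4}.
$$

For large $N$, this is strictly smaller than $\sqrt N/6$. By continuity, (A.4) therefore holds on all of $[N+\sqrt N,\infty)$. The Lipschitz bound then gives $|w|\le2\sqrt N$ on $[N,\infty)$. ∎
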